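\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\pf}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\So}{\Sigma^\circ}
\newcommand{\lam}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Asymptotic Counting by a Variance Estimate]{Asymptotic Counting in Conformal Graph Directed Markov Systems \\ by a Variance Estimate}
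\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the theorem of Pollicott and Urba\'nski on counting preimages and periodic points, ordered by their multipliers, in conformal graph directed Markov systems. One argument covers both attracting systems over a countable alphabet and finite parabolic systems.

The main step is to square the renewal equation and integrate it. No complex transfer operator, Poincar\'e series, Tauberian theorem or renewal theorem is used, and regularity suffices in place of strong regularity. We also point out some degenerate cases that have to be excluded from the parabolic statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A Short General Introduction}
The idea is already visible for a family of similarities with ratios $e^{-\ell_j}$, where the numbers $p_j:=e^{-\de\ell_j}$ add up to $1$. Let $N(t)$ count the finite compositions whose ratio is at least $e^{-t}$. The function $u(t):=e^{-\de t}N(t)$ is bounded, vanishes for $t<0$, and satisfies the renewal equation
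$$
u(t)=\sum_jp_j\,u(t-\ell_j)+e^{-\de t},\qquad t\ge0 .
$$
Expanding the squares below and integrating over $[0,T]$, with $T$ arbitrary, one finds that
$$
\sum_jp_j\int_0^\infty\big(u(t)-u(t-\ell_j)\big)^2\,dt\le\frac2\de\sup u .
$$
So, after a little smoothing, each $\ell_j$ is an asymptotic period of $u$. The asymptotic periods form a closed group. If the $\ell_j$ lie in no cyclic group, then $u$ becomes flat at infinity, and a formula for its mean identifies the limit. We show that this computation works for conformal graph directed Markov systems (GDMSs), including parabolic ones, and proves the main theorem of Pollicott and Urba\'nski \cite[Theorem 1.1]{PU}.

For contracting systems with a finite alphabet, such asymptotics go back to Lalley \cite{La}. His renewal theorem was extended to countable alphabets by Kesseb\"ohmer and Kombrink \cite{KK}, and this extension was applied to periodic orbits by Bray, Canary, Kao and Martone \cite{BCKM}. Systems which are not D-generic were studied by Naderiyan \cite{Na}. All these works, like \cite{PU}, depend on the spectral theory of complex transfer operators. In \cite[Sections 4--7]{PU} that theory is used to continue a Poincar\'e series meromorphically, so that the Ikehara--Wiener theorem applies. Parabolic systems then need a further analysis \cite[Sections 10--11]{PU}, based on the polynomial rate of contraction at the parabolic points.

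Our proof is closer to the real-variable treatments of renewal theory by Feller \cite[Chapter XI]{Fe} and Kesten \cite{Ke}. From them we take the smoothing in time and the use of a group of periods. Their key step is a lemma of Choquet--Deny type on bounded harmonic functions. For Markov chains it is proved by martingale convergence and recurrence; see Mentemeier \cite{Me} for a short version. We replace that step with a variance estimate for the counting function itself. This estimate is a quadratic relative entropy inequality, of the kind used for population equations by Michel, Mischler and Perthame \cite{MMP}. It requires neither ergodicity, nor a compact state space, nor a finite invariant measure, which is why the parabolic case costs only a few additional lines. The comparison of periodic points with preimages on small cylinders is the device of \cite{La} and \cite{PU}.

\subsection{The Asymptotic Counting Result}
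Let $\cS=\{\vp_e\}_{e\in E}$ be a conformal GDMS with phase space $X$, symbol space $\Sg$ and coding map $\pi:\Sg\to X$; the terminology is recalled in Section~\ref{sec:prel}. For $\rho\in\Sg$, let $E_\rho^*$ be the set of finite words $\om$, the empty one included, such that $\om\rho\in\Sg$. Let $E_p^*$ be the set of nonempty words $\om$ such that $\om^\infty\in\Sg$, and let $x_\om:=\pi(\om^\infty)$ be the fixed point of $\vp_\om$. The two weights are
$$
\lam_\rho(\om):=-\log|\vp_\om'(\pi(\rho))|
\quad\text{and}\quad
\lam_p(\om):=-\log|\vp_\om'(x_\om)| ,
$$
and for $B\subset X$ the counting functions are
\begin{align*}
N_\rho(B,T)&:=\#\{\om\in E_\rho^*:\vp_\om(\pi(\rho))\in B,\ \lam_\rho(\om)\le T\},\\
N_p(B,T)&:=\#\{\om\in E_p^*:x_\om\in B,\ \lam_p(\om)\le T\}.
\end{align*}

\begin{thm}[Asymptotic Equidistribution of Multipliers]\label{main}
Let $\cS$ be a regular finitely irreducible D-generic attracting conformal GDMS, or a finite irreducible parabolic conformal GDMS. Let $\rho\in\Sg$, and let $B\subset X$ be a Borel set with $\wt m(\partial B)=0$. Then
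\begin{equation}\label{pre}
\lim_{T\to+\infty}\frac{N_\rho(B,T)}{e^{\de T}}=\frac{\psi(\rho)}{\de\chi}\,\wt m(B)
\end{equation}
and
\begin{equation}\label{per}
\lim_{T\to+\infty}\frac{N_p(B,T)}{e^{\de T}}=\frac1{\de\chi}\,\wt\mu(B).
\end{equation}
The symbols have the following meaning.
\begin{itemize}
\item $\de$ is the Hausdorff dimension of the limit set.
\item $m$ is the $\de$-conformal measure on $\Sg$, and $\mu=\psi m$ is the equivalent shift-invariant measure. Their images under $\pi$ are $\wt m$ and $\wt\mu$.
\item $\chi$ is the Lyapunov exponent of $\mu$, and $1/\chi:=0$ if $\chi=+\infty$.
\end{itemize}
For parabolic systems the formulae are subject to three provisos, in which $a$ denotes a parabolic letter.
\begin{itemize}
\item[(i)] The words $a^k$, which all have weight $0$, are not counted in $N_p$.
\item[(ii)] If $\rho=a^\infty$, then $\psi(\rho)=+\infty$, and in \eqref{pre} we assume $\wt m(B)>0$.
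\item[(iii)] If $\wt\mu(B)<+\infty$, then in \eqref{per} we assume that $\partial B$ contains no point $x_a$ with $\mu([a])=+\infty$.
\end{itemize}
\end{thm}

For attracting systems, \cite{PU} assumes strong regularity, which implies both regularity and $\chi<+\infty$. The provisos are not written in \cite[Theorem 1.1]{PU}, but that statement needs them too. Without (i) or (iii) it is false, and without (ii) it has no meaning; see Section~\ref{sec:ex}. The asymptotics of diameters, which \cite{PU} deduces from this theorem, and the central limit theorems of \cite{PU} are not revisited here.

The proof has four steps.
\begin{enumerate}
\item The counting function, divided by $\psi e^{\de T}$, is bounded (Lemma~\ref{bound}).
\item Its mean can be computed exactly (Lemma~\ref{mean}).
\item Its increments are square integrable (Lemma~\ref{variance}). Together with (2), this gives \eqref{pre} for cylinders.
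\item Periodic points and Borel sets are reached by approximation (Section~\ref{sec:end}).
\end{enumerate}
The only results we quote are bounded distortion and the existence of the objects that appear in the statement. They are listed in Fact~\ref{facts}.

\section{Attracting and Parabolic GDMSs; Preliminaries}\label{sec:prel}

A conformal GDMS is given by a directed multigraph with finitely many vertices and a countable set $E$ of edges, compact sets $X_v\subset\R^d$ indexed by the vertices, injective $C^1$ conformal maps $\vp_e:X_{t(e)}\to X_{i(e)}$, and a matrix $A:E\times E\to\{0,1\}$ with $A_{ab}=1$ only if $t(a)=i(b)$. The full lists of axioms are in \cite[Chapters 4 and 8]{MU} and \cite[Sections 3 and 9]{PU}. This section contains all that we use of them.

A finite or infinite word is \emph{admissible} if $A_{ab}=1$ for all consecutive letters $a,b$. The space $\Sg$ consists of the infinite admissible words, and $\sg$ is the shift on it. For a finite admissible word $\om$, the cylinder $[\om]$ is the set of sequences beginning with $\om$, and $\vp_\om:=\vp_{\om_1}\circ\dots\circ\vp_{\om_{|\om|}}$. The coding map $\pi$ from $\Sg$ to the disjoint union $X$ of the sets $X_v$ is continuous, and $\pi(\om x)=\vp_\om(\pi(x))$.

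All our systems are \emph{finitely irreducible}: there is a finite set $\Lambda$ of words such that, for any letters $a,b$, the word $a\gamma b$ is admissible for some $\gamma\in\Lambda$. For finite $E$ this is just irreducibility. It implies that $\{\om x:\om\in E_x^*\}$ is dense in $\Sg$ for every $x\in\Sg$.

In an \emph{attracting} system the maps $\vp_e$ are uniform contractions, and we put $\Om:=\emptyset$. The system is \emph{regular} if the pressure $\lim_n\frac1n\log\sum_{|\om|=n}\|\vp_\om'\|_\infty^s$ vanishes at some $s>0$, which is then equal to $\de$. It is \emph{D-generic} if the numbers $\lam_p(\om)$, $\om\in E_p^*$, lie in no cyclic subgroup of $\R$, that is, if they generate a dense subgroup.

In a finite \emph{parabolic} system we have $2\le\#E<\infty$ and $|\vp_e'|\le1$, and there is a nonempty set $\Om\subset E$ of parabolic letters. For $a\in\Om$ we have $A_{aa}=1$ and $|\vp_a'(x_a)|=1$.

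In both cases the function $\lam(x):=-\log|\vp_{x_1}'(\pi(\sg x))|$ is continuous and nonnegative on $\Sg$. With $S_n\lam:=\sum_{j<n}\lam\circ\sg^j$, the chain rule gives
$$
\lam_x(\om)=S_{|\om|}\lam(\om x),\qquad
\lam_x(\tau\om)=\lam_{\om x}(\tau)+\lam_x(\om),\qquad
\lam_p(\om)=\lam_{\om^\infty}(\om).
$$
For $f\ge0$ we write
$$
\pf f(x):=\sum_{y:\,\sg y=x}e^{-\de\lam(y)}f(y),
\quad\text{so that}\quad
\pf^nf(x)=\sum_{\om\in E_x^*,\,|\om|=n}e^{-\de\lam_x(\om)}f(\om x).
$$

\begin{dfn}
A \emph{block} is either a letter of $E\setminus\Om$, or an admissible word $a^kb$ with $a\in\Om$, $k\ge1$ and $b\in E\setminus\{a\}$. The cylinders of the blocks partition the open dense set
$$
\So:=\Sg\setminus\{a^\infty:a\in\Om\}.
$$
\end{dfn}

Note that $\sg^{-1}\So\subset\So$. For an attracting system the blocks are the letters and $\So=\Sg$. For a parabolic system the blocks form the alphabet of the associated attracting system $\cS^*$ of Mauldin and Urba\'nski \cite{MUp}.

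\begin{fact}\label{facts}
Let $\cS$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(a)] The functions $\log|\vp_\om'|$, where $\om$ is a letter or an admissible concatenation of blocks, are H\"older continuous with a common exponent and a common constant. There is $\kappa<1$ such that $|\vp_\tau'|\le\kappa$ for all blocks $\tau$.
\item[(b)] We have $\de>0$. The conformal measure $m$ is a probability measure, positive on cylinders and carried by the set $\Sg_*$ of infinite concatenations of blocks. For all Borel functions $f\ge0$,
\begin{equation}\label{conf}
\int\pf f\,dm=\int f\,dm .
\end{equation}
\item[(c)] The measure $\mu=\psi m$ is $\sg$-invariant, the density $\psi:\So\to(0,+\infty)$ is continuous, and $\pf\psi=\psi$. If $\cS$ is attracting, then $\mu(\Sg)=1$. The exponent $\chi:=\int\lam\,d\mu$ is positive, and it is finite if $\cS$ is parabolic.
\end{itemize}
\end{fact}

For attracting systems see \cite[Lemma 4.2.2, Theorem 2.4.3, Corollary 2.7.5]{MU}. For parabolic systems these results are applied to $\cS^*$; see \cite{MUp} and \cite[Chapter 8]{MU}, and Remark~\ref{density} below for the continuity of $\psi$. The same background is recalled in \cite[Theorems 3.9, 9.3 and 9.6]{PU}. In the parabolic case $\mu$ may be infinite, but it is finite on compact subsets of $\So$. Its normalization does not affect \eqref{pre} or \eqref{per}.

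The set $E_x^*$ depends only on $x_1$. For a cylinder $C$ of positive length we can therefore define
$$
\osc C:=\sup\{|\lam_x(\om)-\lam_y(\om)|:x,y\in C,\ \om\in E_x^*\}.
$$
We shall use bounded distortion in the following form.

\begin{lem}\label{dist}
For every $x\in\So$ we have $\osc[x_1\dots x_n]\to0$ as $n\to\infty$. Moreover, there is a constant $D$ such that for every block $\tau$ and every $y$ with $\tau y\in\Sg$,
\begin{equation}\label{block}
\osc[\tau]\le D\quad\text{and}\quad e^{-\de\lam_y(\tau)}\le D\,m([\tau]).
\end{equation}
\end{lem}

\begin{proof}
Let $\om\tau$ be an admissible word in which $\tau$ is a block. Removing blocks from its left end for as long as possible leaves the empty word or a power $a^k$ with $a\in\Om$. Here $k=1$, because $\om\tau$ does not end with $aa$. So $\om\tau$ is a concatenation of blocks followed by at most one parabolic letter. By Fact~\ref{facts}(a) and the chain rule, the functions $\log|\vp_{\om\tau}'|$ are equicontinuous and have uniformly bounded oscillation. Since $\lam_{\tau y}(\om)=\lam_y(\om\tau)-\lam_y(\tau)$, both assertions about $\osc$ follow.

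By \eqref{conf}, $m([\tau])$ is the integral of $e^{-\de\lam_y(\tau)}$ over $\{y:\tau y\in\Sg\}$. The ratio of any two values of the integrand is uniformly bounded. By finite irreducibility, the domain contains one of finitely many fixed cylinders, so its measure is bounded below. This gives the last inequality.
\end{proof}

\begin{rem}\label{density}
In the parabolic case the references define $\psi$ on $\Sg_*$ by
$$
\psi(x)=\psi^*(x)+\sum_{a\in\Om,\ ax\in\Sg}\ \sum_{k\ge1}e^{-\de\lam_x(a^k)}\psi^*(a^kx).
$$
Here $\psi^*$ is the density for $\cS^*$. It is a limit of Ces\`aro averages of $\pf_*^n\one$, where $\pf_*$ is the operator $\pf$ of $\cS^*$. Thus, on each cylinder $C$ of positive length, $\psi$ is built from the functions $x\mapsto e^{-\de\lam_x(\om)}$ by positive linear combinations and limits. Hence $\log\psi$ oscillates by at most $\de\osc C$ on $C\cap\Sg_*$, and by Lemma~\ref{dist} it extends continuously to $\So$. The identity $\pf\psi=\psi$ holds almost everywhere because $\mu$ is invariant. Since $E$ is finite, it holds on all of $\So$ by continuity.
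\end{rem}

\section{Counting in Cylinders; Statement and First Preparations}

From now on $\cS$ is as in Theorem~\ref{main}. For $x\in\Sg$, $C\subset\Sg$ and $t\in\R$, put
$$
M_x(C,t):=\#\{\om\in E_x^*:\om x\in C,\ \lam_x(\om)\le t\}.
$$
Then $N_\rho(B,T)=M_\rho(\pi^{-1}B,T)$. The heart of Theorem~\ref{main} is the following statement, whose proof is completed in Section~\ref{sec:end}.

\begin{thm}[Asymptotic Formula for Cylinders]\label{cyl}
If $\rho\in\So$, and $C$ is a cylinder or $C=\Sg$, then
$$
\lim_{T\to+\infty}\frac{M_\rho(C,T)}{e^{\de T}}=\frac{\psi(\rho)}{\de\chi}\,m(C).
$$
\end{thm}

We first need an upper bound of the right order; compare \cite[Lemma 8.1]{La}. The argument is that of Kraft's inequality.

\begin{lem}\label{bound}
There is a constant $K$ such that $M_x(\Sg,t)\le K\psi(x)e^{\de t}$ for all $x\in\So$ and $t\in\R$.
\end{lem}

\begin{proof}
Let $W\subset E_x^*$ be a finite set in which no word is a suffix of another, and let $n$ bound the lengths of its words. Then
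$$
\sum_{\om\in W}e^{-\de\lam_x(\om)}\psi(\om x)
=\sum_{\om\in W}e^{-\de\lam_x(\om)}(\pf^{n-|\om|}\psi)(\om x)
\le\pf^n\psi(x)=\psi(x),
$$
because the middle sum expands into distinct terms of $\pf^n\psi(x)$.

Choose $c>0$ and a cylinder $[\tau]\subset\So$ on which $\lam\ge c$ and $\psi\ge c$. If $\om$ is a proper suffix of $\om'$ and $\om'x\in[\tau]$, then $\lam_x(\om')\ge\lam_x(\om)+c$. So the inequality above applies to any finite set of words with $\om x\in[\tau]$ and $s-c<\lam_x(\om)\le s$. It shows that there are at most $c^{-1}\psi(x)e^{\de s}$ such words. Summing over $s=t,t-c,t-2c,\dots$, we get $M_x([\tau],t)\le K_1\psi(x)e^{\de t}$ with a constant $K_1$.

For each $\om\in E_x^*$ choose $\gamma\in\Lambda$ such that $\tau\gamma\om x\in\Sg$. The map $\om\mapsto\tau\gamma\om$ is at most $\#\Lambda$-to-one. It increases the weight by at most a constant $R$, since each of the finitely many functions $\log|\vp_{\tau\gamma}'|$ is bounded. Hence $M_x(\Sg,t)\le\#\Lambda\cdot M_x([\tau],t+R)$, and the lemma follows.
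\end{proof}

The next lemma corresponds to \cite[Theorem 9.7]{PU} and is proved by the same idea.

\begin{lem}\label{generic}
The numbers $\lam_p(\om)$, $\om\in E_p^*$, generate a dense subgroup of $\R$.
\end{lem}

\begin{proof}
For attracting systems this is assumed. Otherwise take $a\in\Om$ and a nonempty word $\beta$ such that $\beta_1\ne a$ and $a\beta a$ is admissible. The periodic sequences $(\beta a^n)^\infty$ converge to $x:=\beta a^\infty\in\So$, so Lemma~\ref{dist} gives
$$
\lam_p(\beta a^n)=\lam_x(\beta a^n)+o(1)=\lam_{a^\infty}(\beta)+\lam_x(a^n)+o(1).
$$
By Lemma~\ref{bound} we have $\lam_x(a^n)\to+\infty$. Also $\lam_x(a^{n+1})-\lam_x(a^n)=\lam(a^{n+1}x)\to\lam(a^\infty)=0$. So the sequence $\lam_p(\beta a^n)$ tends to infinity with increments tending to zero. No cyclic group contains such a sequence.
\end{proof}

\section{The Normalized Counting Function; Mean and Variance}\label{sec:var}

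Fix $C$ as in Theorem~\ref{cyl}, and fix $\ep>0$. For $x\in\So$ and $t\in\R$ define
$$
u(x,t):=\frac{M_x(C,t)}{\psi(x)e^{\de t}}
\quad\text{and}\quad
v(x,t):=\frac1\ep\int_{t-\ep}^tu(x,r)\,dr .
$$

\begin{observation}\label{equi}
We have $0\le v\le K$, and $v(x,t)=0$ for $t\le0$. The function $v$ is $K/\ep$-Lipschitz in $t$. For each $x\in\So$, we have $v(y,t)\to v(x,t)$ uniformly in $t$ as $y\to x$.
\end{observation}

\begin{proof}
In view of Lemma~\ref{bound}, only the last assertion needs proof. Let $x$ and $y$ lie in a cylinder which is longer than $C$ and has oscillation $\eta$. Then $\om x\in C$ if and only if $\om y\in C$, so $M_y(C,t)\le M_x(C,t+\eta)$. Therefore
$$
\psi(y)v(y,t)\le e^{\de\eta}\psi(x)v(x,t+\eta)\le e^{\de\eta}\psi(x)\big(v(x,t)+K\eta/\ep\big),
$$
and the same holds with $x$ and $y$ exchanged. As $y\to x$ we have $\psi(y)\to\psi(x)$, and by Lemma~\ref{dist} we can let $\eta\to0$.
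\end{proof}

\begin{lem}[Mean]\label{mean}
We have
$$
\lim_{T\to+\infty}\int_{\So}\int_0^{\lam(x)}v(x,T-s)\,ds\,d\mu(x)=\frac{m(C)}\de .
$$
\end{lem}

\begin{proof}
Since $v$ is an average of translates of $u$, it is enough to prove this for $u$. The words of length $n$ contribute to the double integral the amount
$$
\int\sum_{\om\in E_x^*,\,|\om|=n}\one_C(\om x)\int_0^{\lam(x)}e^{-\de(T-s)}\one_{\{\lam_x(\om)+s\le T\}}\,ds\,dm(x).
$$
Substitute $r=\lam_x(\om)+s$ and $y=\om x$, and apply \eqref{conf} to $\pf^n$. The contribution becomes
$$
\int_C\int_{S_n\lam(y)}^{S_{n+1}\lam(y)}e^{-\de(T-r)}\one_{\{r\le T\}}\,dr\,dm(y).
$$
By Fact~\ref{facts}(a) and (b), $S_n\lam\to+\infty$ almost everywhere. So, for $T\ge0$, the sum over $n\ge0$ is exactly $m(C)(1-e^{-\de T})/\de$.
\end{proof}

We now come to the main step.

\begin{lem}[Variance]\label{variance}
For $y\in\sg^{-1}\So$ put $\Delta(y,t):=v(\sg y,t)-v(y,t-\lam(y))$. Then
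\begin{equation}\label{energy}
\int_{\sg^{-1}\So}\int_0^\infty\Delta(y,t)^2\,dt\,d\mu(y)\le\frac{2K}\de .
\end{equation}
Consequently, $\Delta(y,t)\to0$ as $t\to+\infty$ for every $y\in\sg^{-1}\So$.
\end{lem}

\begin{proof}
Put $p(y):=e^{-\de\lam(y)}\psi(y)/\psi(\sg y)$. From $\pf\psi=\psi$ and \eqref{conf} we get
\begin{equation}\label{markov}
\sum_{\sg y=x}p(y)=1
\quad\text{and}\quad
\int_F\sum_{\sg y=x}p(y)f(y)\,d\mu(x)=\int_{\sg^{-1}F}f\,d\mu
\end{equation}
for all $x\in\So$, all Borel sets $F\subset\So$ and all Borel functions $f\ge0$.

Sorting the nonempty words by their last letter gives the renewal equation
$$
M_x(C,t)=\sum_{\sg y=x}M_y(C,t-\lam(y))+\one_C(x)\one_{\{t\ge0\}} .
$$
After division by $\psi(x)e^{\de t}$ and averaging in $t$, it reads
$$
v(x,t)=\sum_{\sg y=x}p(y)\,v(y,t-\lam(y))+z(x,t),
$$
where $z\ge0$ and $\iint z\,dt\,d\mu=m(C)/\de\le1/\de$. Expanding the square, we therefore obtain
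\begin{equation}\label{square}
\sum_{\sg y=x}p(y)\Delta(y,t)^2=\sum_{\sg y=x}p(y)\,v(y,t-\lam(y))^2-v(x,t)^2+2v(x,t)z(x,t).
\end{equation}

Fix $T>0$ and let $g(y):=\int_0^Tv(y,t)^2\,dt\le K^2T$. Since $\lam\ge0$ and $v$ vanishes for $t\le0$, we have $\int_0^Tv(y,t-\lam(y))^2\,dt\le g(y)$. Integrate \eqref{square} over $F\times[0,T]$, where $\mu(F)<+\infty$. By \eqref{markov},
\begin{equation}\label{cut}
\begin{aligned}
\int_{\sg^{-1}F}\int_0^T\Delta^2\,dt\,d\mu
&\le\int_{\sg^{-1}F}g\,d\mu-\int_Fg\,d\mu+\frac{2K}\de\\
&\le K^2T\,\mu(\sg^{-1}F\setminus F)+\frac{2K}\de .
\end{aligned}
\end{equation}
If $\cS$ is attracting, we take $F=\Sg$, and \eqref{energy} follows.

If $\cS$ is parabolic, we take the compact sets $F_n:=\Sg\setminus\bigcup_{a\in\Om}[a^n]$, $n\ge2$, which increase to $\So$. As $\mu(\sg^{-1}F_n)=\mu(F_n)<+\infty$, we have
$$
\mu(\sg^{-1}F_n\setminus F_n)=\mu(F_n\setminus\sg^{-1}F_n)=\sum_{a\in\Om}\sum_{b\ne a}\mu([ba^n]).
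$$
This tends to $0$, because the sets $[ba^n]$ have finite measure and their intersection over $n$ is disjoint from $\Sg_*$. Letting $n\to\infty$ and then $T\to\infty$ in \eqref{cut} gives \eqref{energy}.

The last assertion follows as in Barb\u{a}lat's lemma. Suppose that $|\Delta(y,t_j)|\ge2\eta>0$ along a sequence $t_j\to+\infty$. By Observation~\ref{equi} and the continuity of $\lam$, there are a cylinder $U\ni y$ and $r>0$ such that $|\Delta|\ge\eta$ on $U\times[t_j,t_j+r]$ for every $j$. Since $\mu(U)>0$, this contradicts \eqref{energy}.
\end{proof}

\section{Preimages and Periodic Points; Conclusion of the Proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{cyl}]
We keep the notation of Section~\ref{sec:var}, and write $f(t)\approx g(t)$ if $f(t)-g(t)\to0$ as $t\to+\infty$. This relation is preserved by translations and by uniform limits. Applying Lemma~\ref{variance} once for each letter of $\om$, we get
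\begin{equation}\label{shift}
v(\om x,t)\approx v(x,t+\lam_x(\om))\qquad(x\in\So,\ \om\in E_x^*).
\end{equation}
Consider the group
$$
G:=\{s\in\R: v(y,t+s)\approx v(y,t)\text{ for all }y\in\So\}.
$$
It is closed, because $v$ is Lipschitz in $t$.

Let $\om\in E_p^*$ and $s:=\lam_p(\om)$. We claim that $s\in G$. If $x:=\om^\infty\notin\So$, then $s=0$. Otherwise $\om x=x$ and \eqref{shift} show that $v(y,t+s)\approx v(y,t)$ holds for $y=x$. By \eqref{shift} again, it holds for all $y=\tau x$ with $\tau\in E_x^*$. These points are dense, so by Observation~\ref{equi} it holds for all $y\in\So$. This proves the claim, and Lemma~\ref{generic} yields $G=\R$.

Now \eqref{shift} says that $v(\om\rho,t)\approx v(\rho,t)$ for all $\om\in E_\rho^*$. Using density and $G=\R$ once more, we find that
$$
v(x,t-s)\approx v(\rho,t)\qquad\text{for all }x\in\So\text{ and }s\in\R .
$$
The domain of integration in Lemma~\ref{mean} has measure $\chi$. If $\chi<+\infty$, bounded convergence gives $\chi\,v(\rho,T)\to m(C)/\de$. If $\chi=+\infty$, the same argument on subsets of arbitrarily large finite measure gives $v(\rho,T)\to0$. In both cases $v(\rho,T)\to m(C)/(\de\chi)$.

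Finally, $M_\rho(C,\cdot)$ is nondecreasing, so
$$
e^{-\de\ep}v(\rho,T)\le u(\rho,T)\le e^{\de\ep}v(\rho,T+\ep).
$$
Letting $T\to+\infty$ and then $\ep\to0$ completes the proof.
\end{proof}

To pass to a Borel set $B$ with $\wt m(\partial B)=0$, we use the inclusions
\begin{equation}\label{sandwich}
\pi^{-1}(\Int B)\subset\pi^{-1}B\subset\pi^{-1}(\overline B).
\end{equation}
The first set is open, the last is closed, and their difference is null for both $m$ and $\mu$. So it suffices to bound the lower limit on the first set and the upper limit on the last.

\begin{proof}[Proof of formula \eqref{pre} in Theorem~\ref{main}]
Let $\rho\in\So$. Every open set $U\subset\Sg$ is a countable disjoint union of cylinders, so Theorem~\ref{cyl} and Fatou's lemma give
$$
\liminf_{T\to+\infty}e^{-\de T}M_\rho(U,T)\ge\frac{\psi(\rho)}{\de\chi}\,m(U).
$$
Subtracting from the limit for $C=\Sg$ gives the matching upper bound for closed sets. Now \eqref{sandwich} yields \eqref{pre}.

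Let $\rho=a^\infty$ with $a\in\Om$, and let $\wt m(B)>0$. The nonempty open set $\pi^{-1}(\Int B)$ contains a point $\om\rho$. All the words $\om a^k$ give this same point and have the same weight. So $N_\rho(B,T)=+\infty$ for large $T$, as \eqref{pre} asserts.
\end{proof}

We turn to periodic points. Define measures $\nu_T$ on $\Sg$ by
$$
\nu_T(C):=e^{-\de T}\,\#\{\om\in E_p^*:\om^\infty\in C\cap\So,\ \lam_p(\om)\le T\}.
$$
In view of proviso (i), $e^{-\de T}N_p(B,T)=\nu_T(\pi^{-1}B)$. Cyclic rotation permutes the counted words, so $\nu_T$ is $\sg$-invariant.

\begin{lem}\label{local}
If $C\subset\So$ is a cylinder of positive length with $\osc C\le\ep$, then
$$
e^{-\de\ep}\frac{\mu(C)}{\de\chi}\le\liminf_{T\to+\infty}\nu_T(C)\le\limsup_{T\to+\infty}\nu_T(C)\le e^{\de\ep}\frac{\mu(C)}{\de\chi}.
$$
\end{lem}

\begin{proof}
Write $C=[\tau]$ and let $x\in C$. For a nonempty word $\om$, the conditions $\om x\in C$ and $\om^\infty\in C$ are equivalent: each says that $\om\tau$ is admissible and begins with $\tau$. When they hold, $|\lam_p(\om)-\lam_x(\om)|\le\ep$. Allowing for the empty word, we get
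$$
M_x(C,T-\ep)-1\le e^{\de T}\nu_T(C)\le M_x(C,T+\ep).
$$
Theorem~\ref{cyl} now gives the assertion with $\psi(x)m(C)$ in place of $\mu(C)$. It remains to average over $x\in C$ with respect to $m$.
\end{proof}

The next lemma prevents mass from escaping, whether to large letters or to parabolic points.

\begin{lem}\label{dom}
There is a constant $K'$ such that $\nu_T([\tau])\le K'\mu([\tau])$ for all blocks $\tau$ and all $T$.
\end{lem}

\begin{proof}
Every word counted by $\nu_T([\tau])$ has the form $\tau\om$, since a shorter word would be a power of a parabolic letter. Let $y:=(\tau\om)^\infty$, and let $x\in[\tau]$ be arbitrary. Then $\om\in E_x^*$, and by \eqref{block},
$$
T\ge\lam_p(\tau\om)=\lam_{\om y}(\tau)+\lam_y(\om)\ge-\de^{-1}\log\big(D\,m([\tau])\big)+\lam_x(\om)-D .
$$
Lemma~\ref{bound} bounds the number of such $\om$, and gives $\nu_T([\tau])\le KDe^{\de D}\psi(x)\,m([\tau])$. Again we average over $x\in[\tau]$.
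\end{proof}

\begin{proof}[Proof of formula \eqref{per} in Theorem~\ref{main}]
Let $U\subset\Sg$ be open and let $\ep>0$. By Lemma~\ref{dist}, $U\cap\So$ is a countable disjoint union of cylinders of oscillation at most $\ep$. Applying Lemma~\ref{local} and Fatou's lemma, and letting $\ep\to0$, we get
\begin{equation}\label{open}
\liminf_{T\to+\infty}\nu_T(U)\ge\frac{\mu(U)}{\de\chi}.
\end{equation}
By \eqref{sandwich}, this proves \eqref{per} when $\wt\mu(B)=+\infty$. When $\wt\mu(B)<+\infty$, it remains to prove that
\begin{equation}\label{closed}
\limsup_{T\to+\infty}\nu_T(F)\le\frac{\mu(F)}{\de\chi}
\end{equation}
for $F=\pi^{-1}(\overline B)$.

First, \eqref{closed} holds for every compact set $F\subset\So$. Indeed, fix $\ep>0$. By Lemma~\ref{dist} and compactness, for large $n$ Lemma~\ref{local} applies to each of the finitely many cylinders of length $n$ that meet $F$. Their union has finite measure and decreases to $F$ as $n\to\infty$. So we may let $n\to\infty$ and then $\ep\to0$.

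Now let $F=\pi^{-1}(\overline B)$ and $\eta>0$. It suffices to find a compact set $F'\subset F\cap\So$ such that $\nu_T(F\setminus F')\le\eta$ for all $T$.

If $\cS$ is attracting, choose finite sets $E_j\subset E$ with $K'\sum_{e\notin E_j}\mu([e])\le2^{-j}\eta$. By Lemma~\ref{dom} and the invariance of $\nu_T$, we can take
$$
F':=\{x\in F:x_j\in E_j\text{ for all }j\ge1\}.
$$

If $\cS$ is parabolic, we take $F':=F\setminus\bigcup_{a\in\Om}[a^n]$ with $n$ large. There are two kinds of letters $a\in\Om$ to check. Suppose first that $\mu([a])<+\infty$. Since $[a^n]\cap\So$ is a disjoint union of cylinders of blocks, Lemma~\ref{dom} gives $\nu_T([a^n])\le K'\mu([a^n])$, which tends to $0$ as $n\to\infty$. Suppose next that $\mu([a])=+\infty$. Then $\mu([a^n])=+\infty$ for all $n$, because $[a]\setminus[a^n]$ is a compact subset of $\So$. As $\wt\mu(B)<+\infty$, this forces $x_a\notin\Int B$, and proviso (iii) gives $x_a\notin\overline B$. So the closed set $F$ does not meet $[a^n]$ for large $n$. The proof of Theorem~\ref{main} is complete.
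\end{proof}

\section{Examples; The Provisos for Parabolic Systems}\label{sec:ex}

We finish by showing that none of the three provisos can be dropped. Consider the parabolic system formed by the two inverse branches of the Manneville--Pomeau map $x\mapsto x+x^{1+\alpha}\pmod 1$, which is among the examples of \cite{PU}. It has one parabolic letter $a$, with $x_a=0$. Here $\de=1$, the measure $\wt m$ is Lebesgue measure, and $\mu([a])<+\infty$ if and only if $\alpha<1$.

\begin{example}[Proviso (i)]
If the words $a^k$ are counted, then $N_p(B,T)=+\infty$ for all $T\ge0$ whenever $x_a\in B$. So \eqref{per} would fail for $\alpha<1$ and $B=[0,1]$. For sets $B$ containing no parabolic point, the proviso changes nothing.
\end{example}

\begin{example}[Proviso (ii)]
If $\rho=a^\infty$ and $\wt m(B)=0$, the right-hand side of \eqref{pre} is $\infty\cdot0$. No convention can assign it a value, since the left-hand side is $0$ for $B=\emptyset$ and $+\infty$ for $B=\{x_a\}$.
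\end{example}

\begin{example}[Proviso (iii)]
Let $\alpha=1$. By \eqref{open}, $\nu_T([a^n])\to+\infty$ as $T\to+\infty$ for each $n$. So there are $T_n\ge n$ and finite sets $W_n\subset E_p^*$ with $\#W_n\ge ne^{\de T_n}$, whose words satisfy $\om^\infty\in[a^n]\cap\So$ and $\lam_p(\om)\le T_n$. Put
$$
B:=\bigcup_{n\ge1}\{x_\om:\om\in W_n\}.
$$
The sets $\pi([a^n])$ shrink to $x_a$, so $\overline B=B\cup\{x_a\}$ is countable. Hence $\wt m(\partial B)=0$ and $\wt\mu(B)=0$. But $e^{-\de T_n}N_p(B,T_n)\ge n$, so \eqref{per} fails for this set.
\end{example}

\begin{thebibliography}{BCKM}

\bibitem[BCKM]{BCKM} H. Bray, R. Canary, L.-Y. Kao and G. Martone, \emph{Counting, equidistribution and entropy gaps at infinity with applications to cusped Hitchin representations}, J. Reine Angew. Math. 791 (2022), 1--51; arXiv:2102.08552.

\bibitem[Fe]{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

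\bibitem[KK]{KK} M. Kesseb\"ohmer and S. Kombrink, \emph{A complex Ruelle--Perron--Frobenius theorem for infinite Markov shifts with applications to renewal theory}, Discrete Contin. Dyn. Syst. Ser. S 10 (2017), 335--352; arXiv:1604.08252.

\bibitem[Ke]{Ke} H. Kesten, \emph{Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. 2 (1974), 355--386.

\bibitem[La]{La} S. P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989), 1--55.

\bibitem[MU1]{MUp} R. D. Mauldin and M. Urba\'nski, \emph{Parabolic iterated function systems}, Ergodic Theory Dynam. Systems 20 (2000), 1423--1447.

\bibitem[MU2]{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems: Geometry and Dynamics of Limit Sets}, Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

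\bibitem[Me]{Me} S. Mentemeier, \emph{A note on Kesten's Choquet--Deny lemma}, arXiv:1302.5284.

\bibitem[MMP]{MMP} P. Michel, S. Mischler and B. Perthame, \emph{General relative entropy inequality: an illustration on growth models}, J. Math. Pures Appl. 84 (2005), 1235--1260.

\bibitem[Na]{Na} H. Naderiyan, \emph{Improved bounds for some asymptotic formulas for counting words in shift spaces}, arXiv:2207.13898.

\bibitem[PU]{PU} M. Pollicott and M. Urba\'nski, \emph{Asymptotic Counting in Conformal Dynamical Systems}, Mem. Amer. Math. Soc. 271 (2021), no. 1327; arXiv:1704.06896. Statements and numbering are cited from the arXiv text.

\end{thebibliography}

\end{document}
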